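\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\add}{\operatorname{add}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sF}{\mathscr{F}}

\title{A short proof of subconvexity for Shintani's zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hough and Lee proved that the Shintani zeta functions of binary cubic forms are $O_\epsilon(\tau^{98/99+\epsilon})$ at $\frac12+i\tau$. We give a short proof, which yields the stronger bound $O(\tau^{11/12})$. It applies van der Corput's third derivative test to the last coefficient of a reduced form.
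\end{abstract}

\maketitle

\section{Introduction}

A functional equation and the Phragm\'en--Lindel\"of principle together bound a zeta function on its critical line. To improve this convexity bound by a power, one needs further information about the coefficients. For the zeta function of a prehomogeneous vector space, the coefficients count orbits of lattice points. Hough and Lee \cite{HL22} used this to break convexity for the space of binary cubic forms, answering a question of Thorne. This article gives a simpler proof of their theorem, with a better exponent.

Write $f=(a,b,c,d)$ for the form $ax^3+bx^2y+cxy^2+dy^3$, and $V_\zed$ for the set of such forms with integer coefficients. Arranged in powers of $d$, the discriminant is
\begin{equation}\label{disc}
 \Disc(f)=-27a^2d^2+(18abc-4b^3)d+b^2c^2-4ac^3 .
\end{equation}
Shintani's zeta functions \cite{S72} are the continuations of
\begin{equation}
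 \xi^{\pm}(s)=\sum_{\substack{f\in\SL_2(\zed)\backslash V_\zed\\ \pm\Disc(f)>0}}\frac{|\Disc(f)|^{-s}}{|\Stab(f)|},\qquad \RE(s)>1.
\end{equation}
Each of the combinations $\xi^{\add}=\sqrt3\,\xi^++\xi^-$ and $\xi^{\sub}=\sqrt3\,\xi^+-\xi^-$ has a functional equation of degree four. The convexity bound at $\frac12+i\tau$ is $O_\epsilon(\tau^{1+\epsilon})$, and the bound of \cite{HL22} is $O_\epsilon(\tau^{98/99+\epsilon})$.

\begin{theorem}\label{main_theorem}
For $\tau\ge2$,
\begin{equation}
 \xi^{\add}\left(\tfrac12+i\tau\right),\ \xi^{\sub}\left(\tfrac12+i\tau\right)\ll\tau^{11/12}.
\end{equation}
\end{theorem}

\subsection{Discussion of method}

The approximate functional equation leads to the sum of $|\Disc(f)|^{-i\tau}$ over classes with $|\Disc(f)|\le X$, the critical case being $X=\tau^2$. We represent the classes by reduced forms, fix $a,b,c$, and sum over $d$ alone. The range of $d$ consists of boundedly many intervals. By \eqref{disc}, the phase is $-\tau\log|Q(d)|$ for a polynomial $Q$ of degree one or two. Its third derivative is an explicit rational function, which is large only near its poles and small only near its zeros. The third derivative test therefore gives a bound that is uniform in $Q$ (Lemma \ref{sum_lemma}), and we add up these bounds over $a,b,c$. In the critical case a typical interval has length about $\tau^{1/2}$, and the saving is $\tau^{1/12}$.

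The proof in \cite{HL22} instead expands the phase on small four-dimensional boxes, with estimates that deteriorate in the cusp. This calls for a truncation of the cusp, Bhargava's averaging over fundamental domains, smooth weights, and derivative bounds in Iwasawa coordinates. It also uses a lower bound for third derivatives that is left to computer algebra, and a second exponential sum estimate for $a=0$. None of these steps occurs here, because Lemma \ref{sum_lemma} applies on the whole fundamental domain.

\subsection{Background and related work}

The analytic theory of $\xi^\pm$ is due to Shintani \cite{S72}; see Sato and Shintani \cite{SS74} for the general setting. Datskovsky and Wright \cite{DW86} diagonalized the functional equation. Its self-dual form rests on identities conjectured by Ohno \cite{O97} and proved by Nakagawa \cite{N98}.

The plan of combining the approximate functional equation with van der Corput's method on the lattice of forms is that of Hough and Lee \cite{HL22}. They too use third derivatives, and when $a=0$ they too vary only $d$. In \cite{HL25} they obtain the exponent $\frac{26}{27}+\epsilon$ for twists by a Maass cusp form, which we do not consider. Blomer \cite{B20} had earlier proved subconvexity for Epstein zeta functions.

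The reduction theory in Section \ref{forms_section} is classical. It is due to Hermite for positive discriminants, and to Mathews and Berwick for negative ones (see \cite{M12}). Davenport \cite{D51} counted classes using coefficient bounds like those of Lemma \ref{reduction_lemma}, and Belabas \cite{B97} used such bounds to tabulate cubic fields. We derive what is needed in a form that includes the reducible forms and the boundary of the fundamental domain.

\section*{Notation}

Both $U\ll V$ and $U=O(V)$ mean that $|U|$ is at most an absolute constant times $V$. An interval may contain or omit either endpoint, and may be a single point. Roots of polynomials are taken in $\mathbb{C}$. Points of the upper half plane $\bH$ are written $z=u+iv$. Stabilizers are taken in $\SL_2(\zed)$.

\section{Background}

\subsection{The approximate functional equation}

Let $\xi(s)=\sum_{n\ge1}h(n)n^{-s}$ be $\xi^{\add}$ or $\xi^{\sub}$, and let $(\kappa_j)$ be $(0,1,-\frac16,\frac16)$ or $(0,1,\frac56,\frac76)$ respectively. Put
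\begin{equation}
 \gamma(s)=\left(\frac{432}{\pi^4}\right)^{s/2}\prod_{j=1}^4\Gamma\left(\frac{s+\kappa_j}{2}\right),\qquad \Lambda(s)=\gamma(s)\xi(s).
\end{equation}
We quote the following standard facts, which are also the starting point of \cite{HL22}.

\begin{theorem}[\cite{S72,DW86,O97,N98}]\label{fe_theorem}
The series $\xi^\pm(s)$ converge absolutely for $\RE(s)>1$. The function $\Lambda$ extends holomorphically to $\mathbb C$, apart from at most simple poles at $0,\frac16,\frac56,1$. It is bounded in each vertical strip away from these points, and $\Lambda(s)=\Lambda(1-s)$.
\end{theorem}

The next lemma is the usual approximate functional equation (compare \cite[Theorem 5.3]{IK04}) combined with partial summation.

\begin{lemma}\label{afe_lemma}
Let $\tau\ge2$ and $S(X)=\sum_{n\le X}h(n)n^{-i\tau}$. Then
\begin{equation}\label{afe}
 \xi\left(\tfrac12+i\tau\right)\ll1+\int_1^\infty\frac{|S(X)|}{X^{1/2}}\min\left\{\left(\frac{\tau^2}{X}\right)^{1/4},\frac{\tau^2}{X}\right\}\frac{dX}{X}.
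\end{equation}
\end{lemma}

\begin{proof}
Let $s=\frac12+i\tau$ and $J=\frac1{2\pi i}\int_{\RE w=1}\Lambda(s+w)e^{w^2}\frac{dw}{w}$. Move the contour to $\RE w=-1$. Since $h(n)$ is real and $1-s=\bar s$, the functional equation shows that the new integral is $-\bar J$. The residue at $w=0$ is $\Lambda(s)$, and the other residues are $O(e^{-\tau^2})$. As $|\gamma(s)|\gg e^{-4\tau}$ by Stirling's formula, we get $\xi(s)\ll1+|J/\gamma(s)|$.

For $\RE w=1$ we have $\xi(s+w)=(w+\frac12)\int_1^\infty S(X)X^{-w-3/2}\,dX$, with absolute convergence. Hence
\[
 \frac{J}{\gamma(s)}=\int_1^\infty\frac{S(X)}{X^{1/2}}\left(\frac1{2\pi i}\int_{\RE w=1}\frac{\gamma(s+w)}{\gamma(s)}X^{-w}e^{w^2}\frac{w+\frac12}{w}\,dw\right)\frac{dX}{X}.
\]
The inner integral may be taken on any line $\RE w=\sigma\in[\frac14,1]$. On that line Stirling's formula gives $\gamma(s+w)/\gamma(s)\ll\tau^{2\sigma}e^{4|\IM w|}$, so the inner integral is $O((\tau^2/X)^\sigma)$. Take $\sigma=\frac14$ or $\sigma=1$.
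\end{proof}

Theorem \ref{main_theorem} will follow from Lemma \ref{afe_lemma} and the next estimate, which is proved in Section \ref{proof_section}.

\begin{proposition}\label{main_proposition}
For $X\ge1$ and $\tau\ge1$,
\begin{equation}
 S^\pm(X):=\sum_{\substack{f\in\SL_2(\zed)\backslash V_\zed\\0<\pm\Disc(f)\le X}}\frac{|\Disc(f)|^{-i\tau}}{|\Stab(f)|}\ll X^{7/8}\tau^{1/6}+X\tau^{-1/9}(\log2X)^2 .
\end{equation}
\end{proposition}

\subsection{The space of binary cubic forms}\label{forms_section}

The Hessian of a real cubic form $f$ is the covariant $H=\frac14(f_{xy}^2-f_{xx}f_{yy})=Ax^2+Bxy+Cy^2$, where
\[
 A=b^2-3ac,\qquad B=bc-9ad,\qquad C=c^2-3bd.
\]
Expanding gives
\begin{equation}\label{hessian}
 4AC-B^2=3\Disc(f),\qquad 3aC-bB+cA=0.
\end{equation}
Let $z_f$ be the unique root in $\bH$ of $H(z,1)$ if $\Disc(f)>0$, and of $f(z,1)$ if $\Disc(f)<0$. Writing the action of $g\in\SL_2(\zed)$ as $g\cdot f=f\circ g^{-1}$, we have $z_{g\cdot f}=gz_f$.

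Every orbit of $\SL_2(\zed)$ on $\bH$ has exactly one point in
\[
 \sF=\left\{z\in\bH:-\tfrac12\le u<\tfrac12,\ |z|>1\right\}\cup\left\{z\in\bH:-\tfrac12\le u\le0,\ |z|=1\right\}.
\]
Call $f$ \emph{reduced} if $z_f\in\sF$, and then give it the weight $\omega(f)=1/|\Stab(z_f)|$. This is $\frac14$ if $z_f=i$, is $\frac16$ if $z_f=e^{2\pi i/3}$, and is $\frac12$ otherwise. The reduced forms in a class make up a single orbit of $\Stab(z_f)$, a group which contains $\Stab(f)$. Their total weight is therefore $1/|\Stab(f)|$, and so
\begin{equation}\label{unfolded}
 S^\pm(X)=\sum_{\substack{f\in V_\zed\text{ reduced}\\0<\pm\Disc(f)\le X}}\omega(f)\,|\Disc(f)|^{-i\tau}.
\end{equation}

\begin{lemma}\label{reduction_lemma}
Fix $a,b,c$, a sign $\pm$, and $X\ge1$. Let $D$ be the set of $d\in\bR$ for which $f=(a,b,c,d)$ satisfies $0<\pm\Disc(f)\le X$ and is reduced.
\begin{enumerate}
 \item[(i)] If $D$ is nonempty, then $m=|a|+|b|$ satisfies $0<m\ll X^{1/4}$, and $c\ll X^{1/2}/m$. If also $a=0$, then $|c|\le|b|$.
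 \item[(ii)] $D$ is a disjoint union of $O(1)$ intervals, on each of which $\omega(f)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z_f=u+iv$. If $\Disc(f)>0$, then $B=-2uA$ and $C=|z|^2A$. Thus \eqref{hessian} gives
\begin{equation}\label{positive}
 c=-2ub-3a|z|^2,\qquad A=b^2-3ac=|3az+b|^2,\qquad\Disc(f)=\tfrac43v^2|3az+b|^4.
\end{equation}
If $\Disc(f)<0$, then $f=(ax+qy)(x^2-2uxy+|z|^2y^2)$ for some real $q$, and
\begin{equation}\label{negative}
 b=q-2ua,\qquad c=a|z|^2-2uq,\qquad d=q|z|^2,\qquad\Disc(f)=-4v^2|az+q|^4.
\end{equation}

(i) For $d\in D$ we have $|u|\le\frac12\le v$. In either case the formula for the discriminant gives $|a|v+|b|\ll X^{1/4}v^{-1/2}$. The formula for $c$ then gives $c\ll|b|+|a|v^2\ll X^{1/4}v^{1/2}$. Hence $m\ll X^{1/4}$ and $mc\ll X^{1/2}$, while $m\ne0$ by \eqref{disc}. If $a=0$, then $c=-2ub$ in either case.

(ii) Whether $f$ is reduced, and its weight if so, are determined by the signs of $|z|^2-1$ and of $2u-j$ for $j=-1,0,1$. If $\Disc(f)>0$, these are the signs of $C-A$ and $-B-jA$. If $\Disc(f)<0$, substituting \eqref{negative} gives
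\begin{align*}
 d^2-a^2+ac-bd&=(|z|^2-1)\,|a+qz|^2,\\
 ad-bc-j\left(ac+(b+ja)^2\right)&=(2u-j)\,|q+ja-az|^2,
\end{align*}
and the last factors are positive because $z\notin\bR$ and $(a,q)\neq(0,0)$. Including the two conditions on $\Disc(f)$, we see that membership in $D$ and the weight depend only on the signs of six polynomials in $d$. Each of these is identically zero or has at most two roots.
\end{proof}

\subsection{Bounds for exponential sums}

The only source of cancellation is the following classical estimate \cite[Theorem 5.11]{T86}.

\begin{lemma}[van der Corput's third derivative test]\label{vdc_lemma}
Let $N\ge1$ and $\mu>0$. Let $F$ be a real $C^3$ function on an interval $I$ of length at most $N$, with $\mu\le|F'''|\le8\mu$. Then
\begin{equation}
 \sum_{n\in I\cap\zed}e^{2\pi iF(n)}\ll N\mu^{1/6}+N^{1/2}\mu^{-1/6}.
\end{equation}
\end{lemma}

The right side is at least $1$, so it accounts for endpoints and for intervals of length less than $1$.

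\begin{lemma}\label{sum_lemma}
Let $L,\tau\ge1$. Let $Q$ be a real polynomial of degree $k\in\{1,2\}$ with leading coefficient $\ell$, and let $I$ be an interval on which $0<|Q|\le|\ell|L^k$. Then
\begin{equation}\label{sum_bound}
 \sum_{n\in I\cap\zed}|Q(n)|^{-i\tau}\ll L^{1/2}\tau^{1/6}+L\tau^{-1/9}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\ell=1$. Write $Q(x)=\prod_{j=1}^k(x-r_j)$ and $\phi=\log|Q|$. Every point of $I$ is within $L$ of some $r_j$, so $I$ has length at most $4L$. On $I$,
\begin{equation}\label{third_derivative}
 \phi'''(x)=\sum_{j=1}^k\frac{2}{(x-r_j)^3}=\frac{2kP(x)}{Q(x)^3},
\end{equation}
where $P$ is monic of degree $3k-3$. The first expression shows that for any $M>0$,
\begin{equation}\label{near_root}
 |\phi'''(x)|>M^{-3}\quad\Longrightarrow\quad\min_j|x-r_j|<2M.
\end{equation}
In particular, only $O(1)$ integers in $I$ have $|\phi'''|>1$.

Put $M_0=L\tau^{1/9}$. If $x\in I$ and $|\phi'''(x)|\le M_0^{-3}$, then \eqref{third_derivative} gives $|P(x)|<L^{3k-3}\tau^{-1/3}$. For $k=1$ this is impossible, as $P=1$. For $k=2$ it places $x$ within $L\tau^{-1/9}$ of one of the three roots of $P$. So there are $O(1+L\tau^{-1/9})$ such integers.

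Every other point of $I$ lies in one of the disjoint sets
\[
 I_M=\{x\in I:M^{-3}<|\phi'''(x)|\le8M^{-3}\},\qquad M=M_0,\tfrac12M_0,\tfrac14M_0,\dots,\quad M\ge1.
\]
Since $\phi'''$ is a rational function of bounded degree, $I_M$ consists of $O(1)$ intervals. By \eqref{near_root}, each has length at most $8\min(M,L)$. Lemma \ref{vdc_lemma}, with $F=-\tau\phi/(2\pi)$ and $\mu=\tau/(2\pi M^3)$, gives
\[
 \sum_{n\in I_M\cap\zed}|Q(n)|^{-i\tau}\ll\min(M,L)\,M^{-1/2}\tau^{1/6}+(LM)^{1/2}\tau^{-1/6}.
\]
Summing the geometric series in $M$, we obtain $O(L^{1/2}\tau^{1/6}+(LM_0)^{1/2}\tau^{-1/6})$. This proves \eqref{sum_bound}, since $(LM_0)^{1/2}\tau^{-1/6}=L\tau^{-1/9}$.
\end{proof}

\section{Proof of Theorem \ref{main_theorem}}\label{proof_section}

\begin{proof}[Proof of Proposition \ref{main_proposition}]
The claim is trivial for bounded $X$, so let $X$ be large. Fix a triple $(a,b,c)$ that occurs in \eqref{unfolded}, and put $Q(d)=\Disc(a,b,c,d)$. By \eqref{disc}, the leading term of $Q$ is $-27a^2d^2$ if $a\ne0$, and is $-4b^3d$ with $b\neq0$ if $a=0$. Set
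\[
 L=X^{1/2}/|a|\quad\text{if }a\ne0,\qquad L=X/|b|^3\quad\text{if }a=0.
\]
Lemma \ref{reduction_lemma}(i) gives $L\gg X^{1/4}$, so $L\ge1$. On each interval of Lemma \ref{reduction_lemma}(ii) the weight is constant and $0<|Q|\le X$, so Lemma \ref{sum_lemma} applies with this $L$. The sum over $d$ in \eqref{unfolded} is therefore $O(L^{1/2}\tau^{1/6}+L\tau^{-1/9})$.

We now sum over $(a,b,c)$ using Lemma \ref{reduction_lemma}(i). Given $|a|$ and $m=|a|+|b|$, there are at most four pairs $(a,b)$ and $O(X^{1/2}/m)$ values of $c$. The triples with $a\ne0$ thus contribute
\[
 \ll\sum_{1\le m\ll X^{1/4}}\frac{X^{1/2}}{m}\sum_{a=1}^{m}\left(\frac{X^{1/4}\tau^{1/6}}{a^{1/2}}+\frac{X^{1/2}\tau^{-1/9}}{a}\right)\ll X^{7/8}\tau^{1/6}+X\tau^{-1/9}(\log X)^2.
\]
The triples with $a=0$ have $|c|\le|b|$, and contribute
\[
 \ll\sum_{1\le b\ll X^{1/4}}b\left(\frac{X^{1/2}\tau^{1/6}}{b^{3/2}}+\frac{X\tau^{-1/9}}{b^3}\right)\ll X^{5/8}\tau^{1/6}+X\tau^{-1/9}.\qedhere
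\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
In Lemma \ref{afe_lemma} we have $S=\sqrt3\,S^+\pm S^-$, so Proposition \ref{main_proposition} gives
\[
 X^{-1/2}S(X)\ll X^{3/8}\tau^{1/6}+X^{1/2}\tau^{-1/9}(\log2X)^2.
\]
The exponents $\frac38$ and $\frac12$ lie strictly between $\frac14$ and $1$. Splitting the integral in \eqref{afe} at $X=\tau^2$, we conclude that
\[
 \xi\left(\tfrac12+i\tau\right)\ll\tau^{3/4+1/6}+\tau^{8/9}(\log\tau)^2\ll\tau^{11/12}.\qedhere
\]
\end{proof}

\end{document}
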